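\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\il}{\mathrm{ind}_{\mathrm{low}}}
\newcommand{\ih}{\mathrm{ind}_{\mathrm{high}}}

\begin{document}

\title{A short proof of instability for Stokes waves\\ with constant vorticity in finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
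\maketitle

\begin{abstract}
We give a short proof of the two criteria of Hsiao, Hur, and Yang for the spectral instability of small Stokes waves on a finite-depth flow with constant vorticity, including the expansions of the unstable spectral points. In conformal variables the linearized problem is a single symmetric scalar equation. Eliminating all but two Fourier modes leaves a symmetric $2\times2$ matrix, both near the origin and near the order-two resonance. One explicit off-diagonal coefficient determines both instability indices. It involves only the first two harmonics of the wave, and all calculations are carried out by hand.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns two-dimensional periodic gravity waves of small amplitude on an inviscid flow of finite depth and constant vorticity, under perturbations that leave the vorticity unchanged. Hsiao, Hur, and Yang \cite{HHY} found two criteria for their spectral instability, one at low frequency and one at high frequency. Our aim is to derive both from one elementary calculation.

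Without vorticity, the long-wave instability was discovered by Benjamin and Feir \cite{BF}. It was proved in finite depth by Bridges and Mielke \cite{BM} and in deep water by Nguyen and Strauss \cite{NS}. Berti, Maspero, and Ventura \cite{BMV22,BMV23} showed that the unstable eigenvalues trace a figure eight. Instabilities at nonzero frequency were computed in \cite{McL,DO} and expanded formally in \cite{CDT}. Proofs in finite depth are due to Hur and Yang \cite{HY} and to Berti, Corsi, Maspero, and Ventura \cite{BCMV}.

For constant vorticity, Thomas, Kharif, and Manna \cite{TKM} predicted the long-wave criterion from a nonlinear Schr\"odinger equation. The proof in \cite{HHY}, which builds on Hsiao's thesis \cite{Hsi}, treats the horizontal variable as time, reduces to a center manifold, and expands monodromy matrices of orders four and two. Fan and Sun \cite{FS} and Chen and Nguyen \cite{CN} prove the long-wave criterion by Kato's perturbation theory for the four eigenvalues near the origin. These two papers also describe the stable regime, which we do not consider.

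We scale the depth and the wave speed to $1$. The period is $T=2\pi/\kappa$, the nondimensional vorticity is $\omega$, and the amplitude is $\epsilon$. Throughout,
\begin{equation}\label{eq:constants}
 \mu_0=\frac{\sqrt{\omega^2+4\kappa\coth\kappa}-\omega}{2},\qquad g=\mu_0^2,\qquad \rho=\omega\mu_0,
 \qquad\text{so that}\qquad g+\rho=\kappa\coth\kappa .
\end{equation}
The branches of the dispersion relation are
\begin{equation}\label{eq:sigma}
 \sigma_\pm(k)=k-\tfrac12\rho\tanh k\pm\sqrt{gk\tanh k+\tfrac14\rho^2\tanh^2k},\qquad k>0 .
\end{equation}
Put $\sigma_c=-\min\sigma_-$. For $\sigma>0$, define $k_2(\sigma)>\kappa$ and $k_4(\sigma)>0$ by $\sigma_-(k_2)=\sigma_+(k_4)=\sigma$. The indices $\il$ and $\ih$ are given in \eqref{eq:indlow} and \eqref{eq:indhigh}, and the monodromy coefficient $a_{12}^{(0,2)}$ is recalled in Appendix~\ref{app:monodromy}. The following is \cite[Theorem~1.1]{HHY}, with $\omega=0$ also allowed.

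\begin{theorem}[Instability criteria]\label{thm:main}
Let $\omega\in\mathbb R$ and $\kappa>0$, and consider the Stokes waves normalized by \eqref{eq:normal}, with $\epsilon\ne0$ sufficiently small.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\il(\omega,\kappa)>0$, there are spectral points off the imaginary axis whose Bloch exponents are of order $\epsilon$. They converge to $0$ with $\epsilon$ and satisfy \eqref{eq:lowroots}.
\item Exactly one $\sigma_H>0$ satisfies $k_2(\sigma_H)-k_4(\sigma_H)=2\kappa$. This resonance is simple, and $\sigma_H>\sigma_c$. The conditions $a_{12}^{(0,2)}\ne0$ and $\ih(\omega,\kappa)\ne0$ are equivalent. When they hold, there are spectral points off the imaginary axis near $i\sigma_H$, satisfying \eqref{eq:highroots}, and their conjugates lie near $-i\sigma_H$.
\end{enumerate}
Each of the two conditions implies spectral instability.
\end{theorem}

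The proof rests on three observations. First, with $\lambda=i\sigma$, the linearized problem is the scalar equation
\[
 (S\cK S-\omega\mu S-q)h=0,\qquad S=p-\sigma D^{-1}.
\]
Here $\mu=\mu_0+O(\epsilon^2)$, $p$ and $q$ are periodic functions, and $\cK$ is a Fourier multiplier. The Fourier matrix of this equation is symmetric, which makes $\ih$ a square. Second, at small Bloch exponent $k$ we use $\sigma/k$ as the spectral parameter. The long-wave mode is then nonresonant, so only two modes remain and no Jordan block appears. Third, translation invariance forces the four leading nonlinear entries of the low-frequency matrix to be equal. Hence one off-diagonal entry, the function $\Gamma$ in \eqref{eq:Gamma}, gives both indices. We never compute the third-order Stokes expansion, the correction to the wave speed, or any mean value of the wave.

Several ingredients are known. The steady equation is that of Constantin and Varvaruca \cite{CV}. Conformal variables are applied to the linearized problem in \cite{NS,BMV23,CN}, and the system \eqref{eq:system} below appears, in other notation, in \cite{CN}. All of these spectral papers use the translation mode. Wang and Wang \cite{WW} use a boundary pencil in the wave speed, together with Schur elimination, for two-layer flows. The view of both instabilities as one four-wave interaction belongs to the formal theory \cite{Zak,McL}, and the role of opposite signs at a collision was explained by MacKay and Saffman \cite{MS}. What we add is the reduction of both criteria to the single formula \eqref{eq:Gamma}. No lemma of \cite{HHY} is used in the argument. From that paper we take the normalization of the branch, the definitions of the spectrum and the monodromy matrix, and the closed form of $\il$.

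Sections~\ref{sec:problem} and \ref{sec:Stokes} set up the equations and construct the waves. Section~\ref{sec:spec} derives the scalar equation and the $2\times2$ matrix. Parts (i) and (ii) of the theorem are proved in Sections~\ref{sec:BF} and \ref{sec:high}. The two appendices identify our coefficients with those of \cite{HHY}.

\section{The water wave problem}\label{sec:problem}

We work in the frame of the wave, in units in which gravity is $\mu^2$ and the vorticity is $\omega\mu$, with $\mu>0$. The fluid fills the region $0<y<1+\eta(x,t)$. Its velocity is
\[
 (u,v)=(\Psi_y,-\Psi_x),\qquad \Psi=\psi-(y-1)-\tfrac12\omega\mu(y-1)^2,
\]
where $\phi+i\psi$ is holomorphic in $x+iy$ and $\psi=0$ on $y=0$. The pressure is
\begin{equation}\label{eq:pressure}
 P=\text{const}-\phi_t-\tfrac12(u^2+v^2)-\omega\mu\Psi-\mu^2(y-1),
\end{equation}
and the conditions at the free surface are
\begin{equation}\label{eq:surface}
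 \eta_t+\partial_x\big[\Psi(x,1+\eta,t)\big]=0,\qquad P(x,1+\eta,t)=0 .
\end{equation}
These are the nondimensional equations of \cite[Section~2]{HHY}. The Stokes branch is the family of small steady $T$-periodic solutions, with $\mu$ near $\mu_0$, singled out by
\begin{equation}\label{eq:normal}
 \phi\text{ odd and }\eta\text{ even in }x,\qquad \int_0^T\eta\,dx=0,\qquad
 \frac2T\int_0^T\phi(x,0)\sin(\kappa x)\,dx=\epsilon .
\end{equation}

We write $K(k)=k\coth k$, with $K(0)=1$. This function is even and strictly increasing for $k>0$. Set
\begin{equation}\label{eq:notation}
 \tau=\tanh^2\kappa,\qquad K_1=K(\kappa)=g+\rho,\qquad K_2=K(2\kappa)=K_1(1+\tau),\qquad G=g/K_1 .
\end{equation}
Then $\kappa^2=\tau K_1^2$ and $\rho=K_1(1-G)$.

\section{Small Stokes waves in conformal variables}\label{sec:Stokes}

Let $\xi$ be the horizontal coordinate in a strip of depth $d$. A prime on a function of $\xi$ denotes $\partial_\xi$, and
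\[
 D=-i\partial_\xi,\qquad \cK=D\coth(dD),
\]
where the symbol of $\cK$ is $1/d$ at zero. Let $H^s$ be the Sobolev space of $T$-periodic functions, $\langle f\rangle$ the mean of $f$, and $\Pi f=f-\langle f\rangle$. Separation of variables gives the following fact. A function $f_2\in e^{ik\xi}H^s$ on the top of the strip has a harmonic extension that vanishes on the bottom, and the traces $f_1$ of the functions paired with it by the Cauchy--Riemann equations are exactly the solutions of
\begin{equation}\label{eq:CR}
 f_1'=\cK f_2 .
\end{equation}

Suppose that a steady fluid domain is a conformal image of the strip, with surface $(x(\xi),y(\xi))$. The velocity is tangent to the surface, so we can define $p(\xi)$ and $q(\xi)$ by
\begin{equation}\label{eq:pq}
 (u,v)=-p\,(x',y'),\qquad qx'=-P_y=\mu^2+p(py')' .
\end{equation}
The last equality is the vertical Euler equation, since $u\partial_x+v\partial_y=-p\partial_\xi$ on the surface.

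\begin{proposition}[Stokes branch]\label{prop:Stokes}
For small $\epsilon$ there is a steady solution satisfying \eqref{eq:normal}, for which $\mu,d\in\mathbb R$ and the even functions $x',y,p,q\in H^8$ are analytic in $\epsilon$. Moreover, $\mu=\mu_0+O(\epsilon^2)$ and $d=1+O(\epsilon^2)$. Put $a=\frac12\epsilon\sinh\kappa$ and $w=ae^{i\kappa\xi}$. There are real constants $\tilde y,\tilde p,\tilde q$ such that
\begin{equation}\label{eq:expansion}
\begin{aligned}
 y&=1+(w+\bar w)+y_2(w^2+\bar w^2)+\tilde y a^2+O(\epsilon^3),\\
 p&=1+p_1(w+\bar w)+p_2(w^2+\bar w^2)+\tilde p a^2+O(\epsilon^3),\\
 q&=g+q_1(w+\bar w)+q_2(w^2+\bar w^2)+\tilde q a^2+O(\epsilon^3),
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:coefficients}
\begin{gathered}
 p_1=-2g-\rho,\qquad q_1=-gK_1-\kappa^2,\qquad y_2=\frac{K_1(1+G+G^2+\tau G)}{2\tau},\\
 p_2=p_1y_2+\rho\big(g+\tfrac12K_2\big),\qquad q_2=-K_1q_1-gK_2y_2-\kappa^2(4y_2+3p_1).
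\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Let $r\in H^{10}$ be small and even, with $\langle r\rangle=0$. The equation $d+\langle r\cK r\rangle=1$ determines $d=1+O(\|r\|^2)$ analytically. Put $y=d+r$ and $x'=\cK y=1+\cK r$, with $x(0)=0$. By \eqref{eq:CR}, $x+iy$ is the trace of a holomorphic map of the strip which is real on the bottom and commutes with translation by $T$. The map is $C^1$-close to the identity, so it is conformal onto the region below a graph. The elevation $\eta=y-1$ has zero mean in $x$ because $\langle yx'\rangle=1$.

The first condition in \eqref{eq:surface} prescribes $\psi$ on the surface up to a constant, and $\phi$ is periodic exactly when $\langle\psi\rangle=0$. Thus $\psi=\Pi(\eta+\frac12\omega\mu\eta^2)$ and $\phi'=\cK\psi$. Let $J=x'^2+y'^2$. Since $-pJ=ux'+vy'=\phi'-(1+\omega\mu\eta)x'$, the steady problem becomes
\begin{equation}\label{eq:steady}
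 \Pi\big(p^2J+2\mu^2\eta\big)=0,\qquad\text{where}\qquad
 pJ=1+\omega\mu\big(\eta x'-\tfrac12\cK\Pi\eta^2\big).
\end{equation}
The left side is an analytic function of $(r,\mu)$ with values in the even mean-zero functions of $H^9$. It vanishes at $r=0$, where its derivative in $r$ is $2(\mu^2+\omega\mu-K(D))$. At $\mu=\mu_0$ this operator has kernel spanned by $\cos\kappa\xi$, and its range is the orthogonal complement of $\cos\kappa\xi$. Its $\mu$-derivative is $2(2\mu_0+\omega)\ne0$.

These are the hypotheses of the analytic Crandall--Rabinowitz theorem \cite{CR}, \cite[Theorem~8.3.1]{BT}. Hence the nontrivial solutions near $(0,\mu_0)$ form one analytic curve $r=2\hat a\cos\kappa\xi+O(\hat a^2)$, parametrized by the first Fourier coefficient $\hat a$. A shift by $T/2$ changes the sign of $\hat a$, so $\mu$ and $d$ are even in $\hat a$ and $\epsilon$ is odd. From $\phi(x,0)=2\hat a\sin(\kappa x)/\sinh\kappa+O(\hat a^2)$ we get $\hat a=a+O(\epsilon^3)$. At second order, \eqref{eq:steady} is forced by a quadratic expression in the first harmonic. This gives the form \eqref{eq:expansion}.

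To find the coefficients, we write $\equiv$ for equality modulo $\bar w$ and terms of third order. Since $a^2=w\bar w$, all second-order constants drop out. We have
\[
 \eta\equiv w+y_2w^2,\qquad x'\equiv1+K_1w+K_2y_2w^2,\qquad y'\equiv i\kappa(w+2y_2w^2).
\]
With \eqref{eq:steady}, this gives
\begin{gather*}
 J\equiv1+2K_1w+(K_1^2-\kappa^2+2K_2y_2)w^2,\\
 pJ\equiv1+\rho w+\rho\big(y_2+K_1-\tfrac12K_2\big)w^2,\qquad
 p^2J\equiv1-2g(w+y_2w^2).
\end{gather*}
Dividing $p^2J$ by $pJ$ yields $p_1$ and $p_2$. Comparing the coefficients of $w^2$ in $p\cdot J$ and $pJ$ then yields
\[
 2(K_2-K_1)y_2=-2K_1p_1-K_1^2+\kappa^2+\rho(K_1-K_2-g)=K_1^2(1+G+G^2+\tau G).
\]
Finally, \eqref{eq:pq} reads $qx'\equiv g-\kappa^2\big(w+(4y_2+3p_1)w^2\big)$, which gives $q_1$ and $q_2$.
\end{proof}

\section{The spectral problem}\label{sec:spec}

\subsection{A scalar equation}

Perturb the wave by $e^{\lambda t}(\dot\phi,\dot\psi,\dot\eta)$, where $\dot\phi$ and $\dot\psi$ are evaluated at fixed physical points. They satisfy the Cauchy--Riemann equations, with $\dot\psi=0$ on the bottom. Linearizing \eqref{eq:pressure} and \eqref{eq:surface} gives, along the steady surface,
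\[
 \lambda\dot\eta+\partial_x\big[\dot\psi+u\dot\eta\big]=0,\qquad
 \lambda\dot\phi+u\dot\phi_x+v\dot\phi_y+\omega\mu\dot\psi-P_y\dot\eta=0 .
\]
Put $h=x'\dot\eta$ and regard all traces as functions of $\xi$. By \eqref{eq:CR} and \eqref{eq:pq}, the linearized problem is
\begin{equation}\label{eq:system}
 \lambda h+(\dot\psi-ph)'=0,\qquad
 \lambda\dot\phi-p\dot\phi'+\omega\mu\dot\psi+qh=0,\qquad
 \dot\phi'=\cK\dot\psi .
\end{equation}

\begin{definition}\label{def:spec}
We call $\lambda$ a spectral point with Bloch exponent $k\in\mathbb R$ if \eqref{eq:system} has a nonzero solution with components in $e^{ik\xi}H^5$. The wave is spectrally unstable if some spectral point has positive real part.
\end{definition}

The exponent matters only modulo $\kappa$. Since \eqref{eq:system} has real coefficients, $\bar\lambda$ is then a spectral point with exponent $-k$. After the fluid domain is flattened, $\dot\phi$ and $\dot\psi$ are the good unknowns of \cite[Section~4.1]{HHY}. Our solutions thus give kernel elements of the Bloch operators in that paper, and our spectral points belong to the spectrum defined there.

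\begin{lemma}\label{lem:scalar}
Let $\sigma\in\mathbb C\setminus\{0\}$ and $k\in\mathbb R$, and put
\[
 \cA=(Dp-\sigma)\cK(pD-\sigma)-\omega\mu D(pD-\sigma)-DqD .
\]
If $\cA f=0$ for some nonzero $f\in e^{ik\xi}H^7$, then $\lambda=i\sigma$ is a spectral point with exponent $k$.
\end{lemma}

\begin{proof}
Define $h=Df$, $\dot\psi=(pD-\sigma)f$, and $i\sigma\dot\phi=p\cK\dot\psi-\omega\mu\dot\psi-qh$. Then $\dot\psi-ph=-\sigma f\ne0$, which gives the first equation in \eqref{eq:system}. The third equation is $\cA f=0$. The second follows from the third and the definition of $\dot\phi$.
\end{proof}

We use the basis $e_j=e^{i(k+j\kappa)\xi}$, $j\in\mathbb Z$. If $k\notin\kappa\mathbb Z$, then $\cA=DHD$, where
\begin{equation}\label{eq:H}
 H=S\cK S-\omega\mu S-q,\qquad S=p-\sigma D^{-1}.
\end{equation}
The operators $D$ and $\cK$ are diagonal, and $p,q$ are real and even. Therefore the matrices of $\cA$ and $H$ are symmetric, and they are real when the parameters are real.

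\subsection{The dispersion relation}

Let
\[
 F(k,c)=c^2K(k)-\rho c-g,\qquad E(k,\sigma)=F(k,1-\sigma/k).
\]
At $\epsilon=0$, the operator $H$ is diagonal with entries $E(k+j\kappa,\sigma)$. Note that
\begin{equation}\label{eq:factor}
 E(-k,-\sigma)=E(k,\sigma),\qquad
 E(k,\sigma)=\frac{K(k)}{k^2}\big(\sigma-\sigma_+(k)\big)\big(\sigma-\sigma_-(k)\big)\quad(k>0).
\end{equation}
Following \cite{HHY}, put
\[
 c_g=\sigma_-'(\kappa),\qquad c_2=-\tfrac12\sigma_-''(\kappa),\qquad \Delta_L=F(0,1-c_g).
\]

\begin{lemma}\label{lem:dispersion}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma_+'>1$ on $(0,\infty)$. Also $\sigma_-<0$ on $(0,\kappa)$, $\sigma_-(\kappa)=0$, and $0<\sigma_-'<1$ on $[\kappa,\infty)$.
\item $\sigma_-(2\kappa)>\sigma_c>0$.
\item $\Delta_L<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k>0$, the equation $F(k,c)=0$ has roots $c_+(k)>0>c_-(k)$, and $\sigma_\mp=k-kc_\pm$. For either root, implicit differentiation gives
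\[
 c'=-\frac{c^3K'}{c^2K+g},\qquad (kc)'=c\Big(1-\frac{c^2kK'}{c^2K+g}\Big).
\]
Since $0<kK'=K-k^2/\sinh^2k<K$, the last factor lies in $(0,1)$. Hence $(kc_-)'<0$ and $0<(kc_+)'<c_+$. Moreover, $c_+$ is strictly decreasing and $c_+(\kappa)=1$. This proves (a).

The equation $F=0$ can be written as $(1-c)(K+g/c)=K-K_1$, so
\[
 \sigma_-(k)=\frac{K(k)-K_1}{\coth k+g/(kc_+(k))}.
\]
The denominator is positive and decreasing. For $0<k<\kappa$ we have $K_1-K(k)<K_1-1<K_2-K_1$, because $2K_1-K_2=2\kappa/\sinh2\kappa<1$. Thus $-\sigma_-(k)<\sigma_-(2\kappa)$, which proves (b).

Finally, $F(0,c)$ is convex in $c$, with $F(0,0)=-g<0$ and $F(0,1)=1-K_1<0$. Since $0<c_g<1$, (c) follows.
\end{proof}

As $\sigma_\pm$ tend to $0$ at $0$ and to $\infty$ at $\infty$, part (a) shows that $k_2(\sigma)$ and $k_4(\sigma)$ are well defined.

\subsection{Reduction to two modes}

Write $\sigma=ks$ and take $(k,s)$ as parameters. Define
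\[
 S_0=1-s,\qquad S_j=1-\frac{ks}{k+j\kappa}\quad(j\ne0),\qquad
 L_j=S_jK(k+j\kappa),\qquad F_j=F(k+j\kappa,S_j).
\]
The $S_j$ are the diagonal entries of $S$ at $\epsilon=0$, and they are all regular at $k=0$. The coefficient that governs both instabilities is
\begin{equation}\label{eq:Gamma}
\begin{aligned}
 \Gamma(k,s)={}&p_2(L_1+L_{-1}-\rho)-q_2+p_1^2K(k)\\
 &-\frac{\big[p_1(L_1+L_0-\rho)-q_1\big]\big[p_1(L_0+L_{-1}-\rho)-q_1\big]}{F_0}.
\end{aligned}
\end{equation}
Call $(k_0,s_0)\in\mathbb R^2$ \emph{admissible} if $k_0\ne\pm\kappa$, $s_0\ne0$, and $F_j(k_0,s_0)\ne0$ for every $j\ne\pm1$ for which $F_j$ is defined. It is undefined only when $j\ne0$ and $k_0+j\kappa=0$. We call such an index exceptional; there is at most one.

\begin{lemma}[Reduction]\label{lem:reduction}
Let $(k_0,s_0)$ be admissible. Near $(k_0,s_0,0)$ there is a $2\times2$ matrix
\begin{equation}\label{eq:M}
 M(k,s,\epsilon)=\diag(F_1,F_{-1})+\epsilon^2B(k,s,\epsilon),\qquad
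 B_{12}(k,s,0)=\tfrac14\sinh^2\kappa\;\Gamma(k,s),
\end{equation}
where $B$ is analytic, symmetric, and real for real arguments, with the following property. If $k,\epsilon$ are real, $\sigma=ks\ne0$, and $Mb=0$ with $b\ne0$, then $i\sigma$ is a spectral point with exponent $k$. The corresponding solution of \eqref{eq:system} depends continuously on $(k,s,\epsilon,b)$, and $h=b_1e_1+b_2e_{-1}$ when $\epsilon=0$.
\end{lemma}

\begin{proof}
Let $\Lambda e_j=(k+j\kappa)e_j$, except that $\Lambda e_j=e_j$ for the exceptional index if there is one. We work with $\Lambda^{-1}\cA\Lambda^{-1}$ and still denote it by $H$. It differs from \eqref{eq:H} only by a rescaling of the exceptional row and column.

After the factor $e^{ik\xi}$ is removed, $H$ is an analytic family of operators from $H^6$ to $H^5$. Indeed, $\cK$ is analytic in $(k,d)$ because $z\coth z$ is holomorphic and $O(1+|z|)$ for $|\operatorname{Im}z|<1+|\operatorname{Re}z|$. If $k_0\ne0$, then $\Lambda$ is invertible. If $k_0=0$, there is no exceptional index, and $S$ in \eqref{eq:H} is analytic in $(k,s,\epsilon)$.

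Split $H$ into blocks, with the subscript $\mathrm c$ for the modes $e_1,e_{-1}$ and $\mathrm r$ for the remaining modes. At $(k_0,s_0,0)$, the block $H_{\mathrm{rr}}$ is diagonal. Its entries are the numbers $F_j\ne0$, which grow like $|j|\kappa$, and $(k_0s_0)^2\ne0$ at an exceptional index. So $H_{\mathrm{rr}}$ is invertible at and near this point. Define
\[
 M=H_{\mathrm{cc}}-H_{\mathrm{cr}}H_{\mathrm{rr}}^{-1}H_{\mathrm{rc}} .
\]
This matrix inherits analyticity, symmetry, and reality from $H$. The map $b\mapsto\tilde h=(b,-H_{\mathrm{rr}}^{-1}H_{\mathrm{rc}}b)$ is a bijection from $\ker M$ to $\ker H$. For $\sigma\ne0$ we apply Lemma~\ref{lem:scalar} to $f=\Lambda^{-1}\tilde h$, which gives the last two assertions.

By \eqref{eq:expansion}, the term of order $\epsilon$ in $H$ couples only neighboring modes. Hence $M-\diag(F_1,F_{-1})=O(\epsilon^2)$, and the only path of two such steps from $e_{-1}$ to $e_1$ passes through $e_0$. The relevant entries of \eqref{eq:H} are
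\begin{align*}
 H_{\pm1,0}&=a\big[p_1(L_{\pm1}+L_0-\rho)-q_1\big]+O(\epsilon^2),\\
 H_{1,-1}&=a^2\big[p_2(L_1+L_{-1}-\rho)-q_2+p_1^2K(k)\big]+O(\epsilon^3).
\end{align*}
Therefore $M_{12}=H_{1,-1}-H_{1,0}H_{0,-1}/F_0+O(\epsilon^3)=a^2\Gamma+O(\epsilon^3)$.
\end{proof}

\section{Instability near the origin}\label{sec:BF}

The point $(k_0,s_0)=(0,c_g)$ is admissible. Indeed, $c_g>0$, $F_0=\Delta_L<0$, and $F_j=K(j\kappa)-K_1>0$ for $|j|\ge2$. In this section $M$ is the matrix attached to this point.

\subsection{The translation mode}

\begin{lemma}\label{lem:translation}
All four entries of $B(0,c_g,0)$ equal $B_L:=\frac14\sinh^2\kappa\;\Gamma(0,c_g)$.
\end{lemma}

\begin{proof}
The $x$-derivative of the wave solves \eqref{eq:system} with $\lambda=0$. For this solution $h=y'$ and $\dot\psi=-v=py'$, so
\[
 p\cK(py')-\omega\mu py'-qy'=0 .
\]
At $k=0$ we have $Sf=pf-s\langle f\rangle$. The functions $y'$ and $\cK(py')$ are odd, so $S$ acts on them as multiplication by $p$. Hence $Hy'=0$.

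For $\epsilon\ne0$, the components of $y'$ along $e_1$ and $e_{-1}$ are nonzero and opposite. Thus $M(0,s,\epsilon)$ annihilates $(1,-1)^T$. Since $F_{\pm1}=F(\kappa,1)=0$ at $k=0$, so does $B(0,s,\epsilon)$, and by continuity so does $B(0,s,0)$. A symmetric $2\times2$ matrix with this null vector has equal entries.
\end{proof}

\subsection{The low-frequency index}

Put $X=G-1=-\rho\tanh\kappa/\kappa$. The index of \cite{HHY}, in the closed form of Appendix~C of that paper, is
\begin{equation}\label{eq:indlow}
 \il(\omega,\kappa)=-\frac{\kappa^3c_2\sinh^2\kappa}{4(1+X)(2+X)\tau^2}\,(U+VW),
\end{equation}
where $U,V,W$ are the functions introduced in \cite{TKM}:
\begin{align*}
 U={}&9-12\tau+13\tau^2-2\tau^3+(27-18\tau+15\tau^2)X+(33-3\tau+4\tau^2)X^2\\
 &+(21+5\tau)X^3+(7+2\tau)X^4+X^5,\\
 V={}&(1+X)^2(2-c_g-\rho)+1+X+(c_g+\rho-1)\tau,\\
 W={}&2\tanh^3\kappa\;\frac{(1+X)(2+X)+(1-c_g)(1-\tau)}{(1-c_g)(1-c_g-\rho)\tanh\kappa-\kappa(1+X)} .
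\end{align*}
Appendix~\ref{app:low} verifies the identity
\begin{equation}\label{eq:GammaL}
 \Gamma(0,c_g)=-\frac{K_1^3}{2\tau G}\,(U+VW).
\end{equation}
Since $p_1=-K_1(2+X)$ and $K_1^2=\kappa^2/\tau$, it follows that
\begin{equation}\label{eq:indlow2}
 \il=-2\kappa c_2B_L/p_1 .
\end{equation}

\begin{theorem}[Benjamin--Feir instability]\label{thm:BF}
Suppose that $\il>0$, and let $I\subset(0,\infty)$ be a compact interval on which $c_2^2m^2<\il$. For all sufficiently small $\epsilon\ne0$ and all $m\in I$, there are two spectral points with Bloch exponent $m\epsilon$ satisfying
\begin{equation}\label{eq:lowroots}
 \lambda_\pm=ic_gm\epsilon\pm m\epsilon^2\sqrt{\il-c_2^2m^2}+O(|\epsilon|^3),
\end{equation}
uniformly in $m\in I$.
\end{theorem}

\begin{proof}
Put $k=m\epsilon$ and $s=c_g+\epsilon z$, with $z$ in a bounded subset of $\mathbb C$. Then $\sigma=c_gm\epsilon+mz\epsilon^2\ne0$. We have $F_{\pm1}=E(\kappa\pm k,\pm\sigma)$ and $\partial_\sigma E(\kappa,0)=-(2K_1-\rho)/\kappa=p_1/\kappa$. Since $\sigma_-(\kappa\pm k)=\pm c_gk-c_2k^2+O(k^3)$, the factorization \eqref{eq:factor} gives
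\[
 F_{\pm1}=\frac{p_1}{\kappa}\,\epsilon^2(c_2m^2\pm mz)+O(\epsilon^3).
\]
So $\epsilon^{-2}M$ extends to an analytic function of $(z,m,\epsilon)$. By Lemma~\ref{lem:translation}, its value at $\epsilon=0$ is
\[
 \frac{p_1}{\kappa}\begin{pmatrix}c_2m^2+mz&0\\0&c_2m^2-mz\end{pmatrix}
 +B_L\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
By \eqref{eq:indlow2}, the determinant of this matrix is $(p_1m/\kappa)^2(c_2^2m^2-\il-z^2)$. Its roots $z=\mp i\sqrt{\il-c_2^2m^2}$ are simple. The implicit function theorem continues them to zeros of $\det M$, with an error $O(\epsilon)$ that is uniform on the compact set $I$. Lemma~\ref{lem:reduction} now gives \eqref{eq:lowroots}.
\end{proof}

Since $\operatorname{Re}\lambda_+>0$, this proves Theorem~\ref{thm:main}(i).

\section{Instability away from the origin}\label{sec:high}

\subsection{The resonance}

\begin{lemma}\label{lem:resonance}
There is exactly one $\sigma_H>0$ with $k_2(\sigma_H)-k_4(\sigma_H)=2\kappa$. It is a simple root of this equation, and $\sigma_H>\sigma_c$. The nonzero real zeros of $E(\cdot,\sigma_H)$ are $k_2(\sigma_H)$ and $k_4(\sigma_H)$, and both are simple.
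\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dispersion}(a),
\[
 (k_2-k_4)'=\frac1{\sigma_-'(k_2)}-\frac1{\sigma_+'(k_4)}>0 .
\]
The difference $k_2-k_4$ tends to $\kappa$ as $\sigma\to0$. By \eqref{eq:sigma}, it is asymptotic to $2\sqrt{g\sigma}$ as $\sigma\to\infty$. This gives existence, uniqueness, and simplicity. At the resonance $k_2>2\kappa$, so $\sigma_H>\sigma_-(2\kappa)>\sigma_c$.

By \eqref{eq:factor} and Lemma~\ref{lem:dispersion}(a), the positive zeros of $E(\cdot,\sigma_H)$ are $k_2$ and $k_4$, and they are simple. A negative zero $-l$ would give $\sigma_\pm(l)=-\sigma_H<-\sigma_c$ for one of the two signs, which is impossible.
\end{proof}

From now on $k_2$ and $k_4$ are evaluated at $\sigma_H$. Put $k_*=k_4+\kappa=k_2-\kappa$ and $s_*=\sigma_H/k_*$. Lemma~\ref{lem:resonance} shows that $(k_*,s_*)$ is admissible, and we let $M$ be the corresponding matrix.

\subsection{The high-frequency index}

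Set
\[
 \alpha_1=\frac{T}{\sigma_-'(k_2)},\qquad \alpha_2=\frac{T}{\sigma_+'(k_4)},\qquad
 n_1=\partial_\sigma E(k_2,\sigma_H),\qquad n_2=\partial_\sigma E(k_4,\sigma_H).
\]
Then $\alpha_1>\alpha_2>0$. Since $\sigma_H$ is the smaller root in \eqref{eq:factor} at $k_2$ and the larger root at $k_4$, we have $n_1<0<n_2$. Define a real matrix $\beta$ by
\begin{equation}\label{eq:beta}
 \beta_{jl}=\frac{\alpha_j\theta_l}{n_j\theta_j}\,B_{jl}(k_*,s_*,0),\qquad
 \theta_1=\frac{\sinh k_2}{c_+(k_2)},\qquad \theta_2=\frac{\sinh k_4}{c_-(k_4)} .
\end{equation}
The nonzero factors $\theta_j$ serve only to match the basis used in \cite{HHY}. Proposition~\ref{prop:monodromy} shows that $\alpha_j$ and $\beta_{jl}$ are the coefficients so named in that paper, and that $a_{12}^{(0,2)}=ie^{ik_4T}\beta_{12}$. Because $B$ is symmetric, the high-frequency index is
\begin{equation}\label{eq:indhigh}
 \ih(\omega,\kappa):=-\frac{\beta_{12}\beta_{21}}{\alpha_1\alpha_2}
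 =\frac{\sinh^4\kappa}{16\,|n_1|\,n_2}\;\Gamma(k_*,s_*)^2\ \ge\ 0 .
\end{equation}
Thus the conditions $a_{12}^{(0,2)}\ne0$, $\beta_{12}\ne0$, $\Gamma(k_*,s_*)\ne0$, and $\ih>0$ are all equivalent.

Now put $k=k_*+\epsilon^2m$ and $\sigma=\sigma_H+\epsilon^2z$. Taylor's formula gives
\[
 F_1=n_1\epsilon^2\Big(z-\frac{Tm}{\alpha_1}\Big)+O(\epsilon^4),\qquad
 F_{-1}=n_2\epsilon^2\Big(z-\frac{Tm}{\alpha_2}\Big)+O(\epsilon^4).
\]
Hence the matrix $\cM$ with entries $\cM_{jl}=\epsilon^{-2}\alpha_j\theta_lM_{jl}/(n_j\theta_j)$ is analytic in $(z,m,\epsilon)$ and real for real arguments, and
\begin{equation}\label{eq:scaled}
 \cM(z,m,0)=z\diag(\alpha_1,\alpha_2)+\beta-TmI_2 .
\end{equation}
Let
\[
 m_c=\frac{\alpha_2\beta_{11}-\alpha_1\beta_{22}}{T(\alpha_2-\alpha_1)},\qquad
 v_H(m)=\frac12\Big(\frac{Tm-\beta_{11}}{\alpha_1}+\frac{Tm-\beta_{22}}{\alpha_2}\Big).
\]

\begin{theorem}\label{thm:high}
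Suppose that $\beta_{12}\ne0$, and let $I$ be a compact interval on which
\[
 |m-m_c|<\frac{2\alpha_1\alpha_2\sqrt{\ih}}{T(\alpha_1-\alpha_2)} .
\]
For all sufficiently small $\epsilon\ne0$ and all $m\in I$, there are two spectral points with Bloch exponent $k_4+\epsilon^2m$ satisfying
\begin{equation}\label{eq:highroots}
 \lambda_\pm=i\sigma_H+i\epsilon^2v_H(m)\pm\epsilon^2
 \sqrt{\ih-\frac{T^2}{4}\Big(\frac1{\alpha_1}-\frac1{\alpha_2}\Big)^2(m-m_c)^2}+O(|\epsilon|^3),
\end{equation}
uniformly in $m\in I$.
\end{theorem}

\begin{proof}
Let $R(m)$ be the expression under the square root in \eqref{eq:highroots}. It is positive on $I$. Completing the square in \eqref{eq:scaled} gives
\[
 \det\cM(z,m,0)=\alpha_1\alpha_2\big[(z-v_H(m))^2+R(m)\big].
\]
The roots $z=v_H(m)\mp i\sqrt{R(m)}$ are simple. They therefore continue to zeros of $\det\cM(\cdot,m,\epsilon)$, with an error $O(\epsilon)$ that is uniform on $I$. Lemma~\ref{lem:reduction} turns these zeros into spectral points, and $k_*$ equals $k_4$ modulo $\kappa$.
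\end{proof}

Here again $\operatorname{Re}\lambda_+>0$, and the conjugates $\bar\lambda_\pm$ are spectral points near $-i\sigma_H$. With Lemma~\ref{lem:resonance} and \eqref{eq:indhigh}, this proves Theorem~\ref{thm:main}(ii).

\begin{remark}
The following rounded values illustrate the formulas and play no part in the proof. At $(\omega,\kappa)=(1/2,2)$ one finds $\sigma_H\approx2.06197$, $k_4\approx1.12505$, and $(p_1,q_1,p_2,q_2)\approx(-3.5433,-7.0470,-9.2362,-12.8735)$. Then $\Gamma(k_*,s_*)\approx0.787$ and $\beta_{12}/\alpha_1\approx0.0283$. The matrix products in \cite[Appendix~D]{HHY} give the same value.
\end{remark}

\appendix

\section{Evaluation of the low-frequency coupling}\label{app:low}

We prove \eqref{eq:GammaL}. Put
\[
 \nu=1-c_g,\qquad n=-p_1=K_1+g,\qquad Q=g^2-\kappa^2=K_1^2(G^2-\tau).
\]
Then $\Delta_L=\nu^2-\rho\nu-g$ and $Q+\rho n=K_1^2(1-\tau)$. At $(k,s)=(0,c_g)$ we have $L_{\pm1}=K_1$ and $L_0=\nu$. Each bracket in \eqref{eq:Gamma} then equals $-(n\nu+Q)$, and $L_1+L_{-1}-\rho=-p_1$. Hence
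\begin{equation}\label{eq:split}
 -\Gamma(0,c_g)=p_1p_2+q_2+\frac{Y}{\Delta_L},\qquad
 Y=(n\nu+Q)^2-n^2\Delta_L=(g+\rho\nu)n^2+2\nu nQ+Q^2 .
\end{equation}

We first evaluate $p_1p_2+q_2$. Let $N=1+G+G^2$. By \eqref{eq:notation} and \eqref{eq:coefficients},
\begin{gather*}
 2\tau y_2=K_1(N+\tau G),\qquad
 p_1p_2=K_1^2(1+G)^2y_2-\tfrac12K_1^3(1-G^2)(1+2G+\tau),\\
 q_2=K_1^3(G+4\tau+3\tau G)-K_1^2(G+4\tau+\tau G)y_2 .
\end{gather*}
Therefore
\begin{align*}
 \frac{2\tau}{K_1^3}(p_1p_2+q_2)
 &=(N+\tau G)(N-\tau G-4\tau)+2\tau(G+4\tau+3\tau G)-\tau(1-G^2)(1+2G+\tau)\\
 &=N^2+\tau(2G^3-3G^2-4G-5)+\tau^2(2G+7).
\end{align*}
Substituting $X=G-1$ in $U$ gives
\[
 U=GN^2+\tau G(2G^3-3G^2-6G-5)+\tau^2(4G^2+7G+2)-2\tau^3 .
\]
So $G$ times the preceding polynomial is $U+2\tau(1-\tau)(G^2-\tau)$. This means that
\begin{equation}\label{eq:U}
 p_1p_2+q_2=\frac{K_1^3U}{2\tau G}+\frac{Q(Q+\rho n)}{g}.
\end{equation}

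Next, the denominator of $W$ is $\Delta_L\tanh\kappa$, and the definitions of $V$ and $W$ become
\[
 K_1^2V=gn+(\nu-\rho)Q,\qquad \frac{K_1^2\Delta_L}{2\tau}\,W=(g+\rho\nu)n+\nu Q .
\]
Multiply these, using $\nu(\nu-\rho)=g+\Delta_L$ and $(\nu-\rho)(g+\rho\nu)=g\nu+\rho\Delta_L$. The product is $gY+\Delta_LQ(Q+\rho n)$, so
\begin{equation}\label{eq:VW}
 \frac{Y}{\Delta_L}=\frac{K_1^3VW}{2\tau G}-\frac{Q(Q+\rho n)}{g}.
\end{equation}
Adding \eqref{eq:U} and \eqref{eq:VW} in \eqref{eq:split} proves \eqref{eq:GammaL}.

\section{Identification of the monodromy coefficients}\label{app:monodromy}

In \cite{HHY}, the hypothesis and the constants of the high-frequency result are Taylor coefficients of a monodromy matrix. We recall only what is needed to recognize them.

Let $\lambda=i\sigma_H+\delta$. A bounded solution of the linearized problem is transported to the flat strip by a $T$-periodic change of variables. At each $x$ it is then projected onto the two resonant modes of the flat state, which gives a vector $\mathbf b(x)\in\mathbb C^2$. This vector is linear in the solution, and it is continuous in $(\delta,\epsilon)$ and in the transported solution for the $C^2$ norm. At $\delta=\epsilon=0$, the solution with potential
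\begin{equation}\label{eq:flatmode}
 \dot\phi=b_1e^{ik_2x}\cosh(k_2y)+b_2e^{ik_4x}\cosh(k_4y)
\end{equation}
has $\mathbf b(0)=(b_1,b_2)^T$. The monodromy matrix is an analytic matrix
\[
 \mathbf a(\delta,\epsilon)=\sum_{j,l\ge0}\mathbf a^{(j,l)}\delta^j\epsilon^l
\]
such that $\mathbf b(T)=\mathbf a(\delta,\epsilon)\mathbf b(0)$ for all bounded solutions. The number $a_{12}^{(0,2)}$ is the $(1,2)$ entry of $\mathbf a^{(0,2)}$.

\begin{proposition}\label{prop:monodromy}
Any matrix with these properties satisfies
\[
 \mathbf a^{(0,0)}=e^{ik_4T}I_2,\qquad \mathbf a^{(0,1)}=0,\qquad
 \mathbf a^{(1,0)}=e^{ik_4T}\diag(\alpha_1,\alpha_2),\qquad \mathbf a^{(0,2)}=ie^{ik_4T}\beta .
\]
\end{proposition}

\begin{proof}
Since $\alpha_1\ne\alpha_2$, for every large real $z$ the matrix $Z=z\diag(\alpha_1,\alpha_2)+\beta$ has distinct real eigenvalues $Tm_1,Tm_2$. Fix such a $z$, and let $b^1,b^2$ be corresponding eigenvectors. By \eqref{eq:scaled}, $m_1$ and $m_2$ are simple zeros of $\det\cM(z,\cdot,0)$. Since $\cM$ is real, they continue to real zeros $m_j(\epsilon)$ of $\det\cM(z,\cdot,\epsilon)$. The matrix has rank one at these zeros, so it has null vectors $b^j(\epsilon)\to b^j$.

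Apply Lemma~\ref{lem:reduction} to the null vectors $i\diag(\theta_1,\theta_2)b^j(\epsilon)$ of $M$. We obtain bounded solutions with $\delta=i\epsilon^2z$, which are multiplied by $e^{ik_4T}e^{i\epsilon^2Tm_j(\epsilon)}$ under translation by $T$. In the flat state, the mode $\dot\phi=e^{ilx}\cosh(ly)$ has $\dot\psi=ie^{ilx}\sinh l$ on the surface, so $h=ie^{ilx}\sinh l/(1-\sigma/l)$. By the definition of $\theta_1$ and $\theta_2$, our solutions therefore converge as $\epsilon\to0$ to \eqref{eq:flatmode} with $b=b^j$.

It follows that $\mathbf a(i\epsilon^2z,\epsilon)$ has eigenvectors $b^j+o(1)$ with eigenvalues $e^{ik_4T}\big(1+i\epsilon^2Tm_j+o(\epsilon^2)\big)$. Since $b^1$ and $b^2$ are independent,
\[
 \mathbf a(i\epsilon^2z,\epsilon)=e^{ik_4T}\big(I_2+i\epsilon^2Z\big)+o(\epsilon^2).
\]
Comparing with the Taylor series for two values of $z$ gives the four identities.
\end{proof}

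\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BF} T.~B. Benjamin and J.~E. Feir, The disintegration of wave trains on deep water. Part 1. Theory, \emph{J. Fluid Mech.} 27 (1967), 417--430.

\bibitem{BCMV} M.~Berti, L.~Corsi, A.~Maspero, and P.~Ventura, Infinitely many isolas of modulational instability for Stokes waves, arXiv:2405.05854.

\bibitem{BMV22} M.~Berti, A.~Maspero, and P.~Ventura, Full description of Benjamin--Feir instability of Stokes waves in deep water, \emph{Invent. Math.} 230 (2022), 651--711.

\bibitem{BMV23} M.~Berti, A.~Maspero, and P.~Ventura, Benjamin--Feir instability of Stokes waves in finite depth, \emph{Arch. Ration. Mech. Anal.} 247 (2023), Paper No.~91.

\bibitem{BM} T.~J. Bridges and A.~Mielke, A proof of the Benjamin--Feir instability, \emph{Arch. Ration. Mech. Anal.} 133 (1995), 145--198.

\bibitem{BT} B.~Buffoni and J.~Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

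\bibitem{CN} B.~Chen and H.~Q. Nguyen, The Benjamin--Feir stability diagram for Stokes waves with constant vorticity in finite depth, arXiv:2611.18203.

\bibitem{CV} A.~Constantin and E.~Varvaruca, Steady periodic water waves with constant vorticity: regularity and local bifurcation, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 33--67.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.

\bibitem{CDT} R.~P. Creedon, B.~Deconinck, and O.~Trichtchenko, High-frequency instabilities of Stokes waves, \emph{J. Fluid Mech.} 937 (2022), A24.

\bibitem{DO} B.~Deconinck and K.~Oliveras, The instability of periodic surface gravity waves, \emph{J. Fluid Mech.} 675 (2011), 141--167.

\bibitem{FS} L.~Fan and C.~Sun, Modulational stability of finite-depth Stokes waves with constant vorticity, arXiv:2611.05237.

\bibitem{Hsi} T.-Y. Hsiao, Ph.D. thesis, 2024, as cited in \cite{HHY}.

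\bibitem{HHY} T.-Y. Hsiao, V.~M. Hur, and Z.~Yang, Unstable Stokes waves in constant vorticity flows of finite depth, arXiv:2611.04509.

\bibitem{HY} V.~M. Hur and Z.~Yang, Unstable Stokes waves, \emph{Arch. Ration. Mech. Anal.} 247 (2023), Paper No.~62.

\bibitem{MS} R.~S. MacKay and P.~G. Saffman, Stability of water waves, \emph{Proc. Roy. Soc. London Ser. A} 406 (1986), 115--125.

\bibitem{McL} J.~W. McLean, Instabilities of finite-amplitude gravity waves on water of finite depth, \emph{J. Fluid Mech.} 114 (1982), 331--341.

\bibitem{NS} H.~Q. Nguyen and W.~A. Strauss, Proof of modulational instability of Stokes waves in deep water, \emph{Comm. Pure Appl. Math.} 76 (2023), 1035--1084.

\bibitem{TKM} R.~Thomas, C.~Kharif, and M.~Manna, A nonlinear Schr\"odinger equation for water waves on finite depth with constant vorticity, \emph{Phys. Fluids} 24 (2012), 127102.

\bibitem{WW} H.~Wang and Q.~Wang, Surface and internal modulational instability in two-layer gravity waves of infinite lower depth, arXiv:2612.09381.

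\bibitem{Zak} V.~E. Zakharov, Stability of periodic waves of finite amplitude on the surface of a deep fluid, \emph{J. Appl. Mech. Tech. Phys.} 9 (1968), 190--194.

\end{thebibliography}

\end{document}
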